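\documentclass[11pt]{amsart}

\usepackage{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\vol}{\operatorname{vol}}
\newcommand{\volhat}{\widehat{\operatorname{vol}}}
\newcommand{\mld}{\operatorname{mld}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
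\newcommand{\bM}{\mathbf M}
\newcommand{\cO}{\mathcal O}

\begin{document}

\title{Class Groups, Crepant Divisors, and Local Volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast the class group of a klt singularity can grow as its local volume tends to zero. Every $n$-dimensional klt germ $x\in X$ satisfies
\[
  \rk\Cl(\cO_{X,x})+\#\{E\text{ exceptional}\mid A_X(E)\le1\}
  \le\frac{C_n}{\volhat(x,X)},
\]
and the exponent of the local volume is optimal. We also show that the Picard number of a K-semistable Fano variety, multiplied by its anticanonical volume, is bounded in each dimension. As an application, the second Betti number of a Sasaki--Einstein manifold is at most a dimensional constant divided by its volume.
\end{abstract}

\maketitle

\section{Introduction}

All varieties are defined over $\C$, and all divisors have rational coefficients.

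The local volume $\volhat(x,X)$ of a klt germ, introduced by C.~Li \cite{Li18}, controls several classical invariants of the singularity in inverse proportion. The finite degree formula of Xu--Zhuang \cite{XZ21} shows that the torsion subgroup of the class group has order at most $n^n/\volhat(x,X)$, where $n=\dim X$. Han proved that $1/\mld_x(X)\le n^{n-1}/\volhat(x,X)$ \cite[Theorem~1.1]{Han26}.

Much less is known about the free part of the class group, or about the number of crepant divisors. Together these give the relative Picard number of a $\Q$-factorial terminalization. The boundedness theorems of Jiang \cite{Jia20} for K-semistable Fano varieties and of Xu--Zhuang \cite{XZ24} for K-semistable Fano cones control such invariants when the volume is bounded from below, but they do not describe their growth as the volume tends to zero. For toric Gorenstein singularities, Moraga--S\"u\ss{} \cite{MS21} used the Blaschke--Santal\'o inequality to bound the local volume in terms of the Euler characteristic of a crepant partial resolution. To our knowledge, the order of growth was not known in general.

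Our main theorem determines it in every dimension. For a klt germ $x\in X$, set
\[
  N(x,X):=\rk\Cl(\cO_{X,x})+\sum_E\frac1{A_X(E)},
\]
where $E$ runs over the exceptional prime divisors over $X$ whose center contains $x$ and whose log discrepancy is at most one. Every term of the sum is at least one.

\begin{theorem}\label{thm:main}
For every $n\ge2$ there is a constant $C_n$ such that every $n$-dimensional klt germ $x\in X$ satisfies
\[
  N(x,X)\cdot\volhat(x,X)\le C_n.
\]
\end{theorem}

For $n\ge3$ the exponent of the local volume is optimal already for the class group: the threefold $xy=z^k+w^k$ has class group of rank $k-1$ and local volume $32/k$; see Example~\ref{ex:sharp}. The torsion and the rank can be bounded together.

\begin{corollary}\label{cor:torsion}
For every $n$-dimensional klt germ $x\in X$, where $n\ge2$,
\[
  \bigl|\Cl(\cO_{X,x})_{\mathrm{tor}}\bigr|\cdot\bigl(1+\rk\Cl(\cO_{X,x})\bigr)
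  \le\frac{C_n+n^n}{\volhat(x,X)}.
\]
\end{corollary}

Theorem~\ref{thm:main} is deduced from a projective statement, which also gives the following global inequality. For a klt log Fano pair $(X,\Delta)$, let $\alpha(X,\Delta)$ be its $\alpha$-invariant. Set $N(X,\Delta):=\rk\Cl(X)+\sum_E1/A_{X,\Delta}(E)$, where $E$ runs over the exceptional prime divisors with $A_{X,\Delta}(E)\le1$.

\begin{theorem}\label{thm:global}
For every $d\ge1$ there is a constant $C'_d$ such that every $d$-dimensional klt log Fano pair $(X,\Delta)$ satisfies
\[
  N(X,\Delta)\cdot\alpha(X,\Delta)^d\bigl(-(K_X+\Delta)\bigr)^d\le C'_d.
\]
In particular, $\rho(X)\cdot(-(K_X+\Delta))^d\le(d+1)^dC'_d$ if $(X,\Delta)$ is K-semistable.
\end{theorem}

The constants come from Birkar's boundedness theorems, and we do not make them explicit.

The proof is an induction along Mori fiber spaces $X\to T$ with bounded generic fiber. We count the divisors of small log discrepancy lying over each divisor of the base. A bounded complement places them in smooth charts indexed by lattice points. This use of complements and toroidal models is close to Birkar's in \cite{Bir21,Bir23}. The main new estimate, Proposition~\ref{prop:distance}, bounds the distance between these lattice points by the moduli divisor of the fibration. For the local theorem we degenerate the germ to a cone. We then construct a compactification of the cone of Fano type which loses only a bounded factor of volume.

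\medskip
\noindent\emph{Applications.}
For Calabi--Yau cones, Theorem~\ref{thm:main} refines Bishop's volume bound, up to a constant, by a topological factor.

\begin{corollary}\label{cor:sasaki}
Every compact Sasaki--Einstein manifold $M$ of dimension $2n-1\ge3$ satisfies
\[
  |\pi_1(M)|\cdot\bigl(1+b_2(M)\bigr)\cdot\operatorname{Vol}(M)
  \le(1+n^{-n}C_n)\operatorname{Vol}(S^{2n-1}).
\]
\end{corollary}

\section{Preliminaries}

\subsection{Valuations and thresholds}

We use the terminology of \cite{KM98} for pairs and of \cite{BZ16} for generalized pairs. Unless stated otherwise, a \emph{valuation} is a positive rational multiple of $\ord_E$ for a prime divisor $E$. Log discrepancies are extended to valuations by homogeneity. We write $D\preceq D'$ if $D'-D$ is pseudo-effective. For a nef b-divisor $\bM$, we denote by $\bM_V$ its trace on $V$. Its volume and thresholds are computed on a model to which it descends.

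For a pseudo-effective $\Q$-Cartier divisor $D$, set
\[
  \tau_D(c\ord_E):=c\cdot\sup\{s\mid sE\preceq\mu^*D\},
\]
where $\mu$ is a resolution on which $E$ appears. If $G\ge0$ and $G+D'\preceq D$ on some smooth model, with $D'$ pseudo-effective, then
\begin{equation}\label{eq:tau}
  v(G)+\tau_{D'}(v)\le\tau_D(v).
\end{equation}
For a contraction $\pi\colon X\to T$, we have $\tau_D(v|_{\C(T)})\le\tau_{\pi^*D}(v)$. At a smooth point $p$ of a $d$-dimensional variety, counting jets gives $\vol(D)\le\tau_D(\ord_p)^d$. For a log Fano pair, $\alpha(X,\Delta)=\inf_vA_{X,\Delta}(v)/\tau_{-(K_X+\Delta)}(v)$, and $\alpha\ge\delta/(d+1)$, where $\delta$ is the stability threshold \cite[Theorem~A]{BJ20}.

\begin{lemma}\label{lem:perturb}
Let $a$ be the log discrepancy function of a projective generalized sub-klt pair, and let $D$ be a divisor on a smooth projective model $W$. Then $|v(D)|/a(v)$ is bounded as $v$ varies. If $D$ is nef and big and $\varepsilon>0$, there is $0\le D'\sim_\Q D$ with $v(D')\le\varepsilon a(v)$ for all $v$.
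\end{lemma}

\begin{proof}
On a log resolution, one sees that $a/A_W$ is bounded above and below by positive constants. The first assertion follows from the positivity of log canonical thresholds. For the second, write $D\sim_\Q H_k+G/k$ with $H_k$ ample and $G\ge0$ fixed. Take $k\gg0$, and replace $H_k$ by a small multiple of a smooth divisor.
\end{proof}

\subsection{Varieties of Fano type}

Let $(V,B)$ be a projective $\Q$-factorial klt pair with $B$ big and $K_V+B\sim_\Q0$. Then $V$ is of Fano type, hence a Mori dream space \cite{BCHM10}. Any set of exceptional divisors with log discrepancy less than one can be extracted by a $\Q$-factorial model. The crepant boundary on this model is again big, since it contains a positive multiple of the pullback of $B$.

We recall three theorems of Birkar: \cite[Theorems~1.1 and~1.8]{Bir21} and \cite[Theorem~1.7]{Bir19}.

\begin{theorem}\label{thm:birkar}
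Fix $d$ and $\delta>0$.
\begin{enumerate}
\item The $\delta$-lc Fano varieties $F$ of dimension at most $d$ form a bounded family.
\item There is $C=C(d,\delta)$ with the following property. Let $F$ be as in \textup{(1)}, and let $(F,\Theta)$ be $\delta$-lc, with $\Theta=0$ or $\Theta\sim_\Q-K_F$. Then $v(D)\le CA_{F,\Theta}(v)$ for all $v$ and all effective $\Q$-Cartier divisors $D\preceq-K_F$.
\item There is $l=l(d)$ with the following property. Let $(V,S)$ be a projective lc pair of dimension $d$, with $V$ of Fano type, $S$ reduced, and $-(K_V+S)$ nef. Then there is an lc pair $(V,B^+)$ with $B^+\ge S$ and $l(K_V+B^+)\sim0$.
\end{enumerate}
\end{theorem}

When $S=0$ and $V$ is $\Q$-factorial, nefness in (3) is unnecessary, as one can first run a $(-K_V)$-MMP. We apply (1) and (2) to generic fibers by passing to an algebraic closure of the ground field.

\subsection{Positivity for fibrations}

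Let $\pi\colon X\to T$ be a contraction of normal projective varieties. Let $(X,\Delta+\bM)$ be a generalized sub-pair with log discrepancy function $a$, such that $K_X+\Delta+\bM_X\sim_\Q\pi^*P$. Assume that over the generic point of $T$ it is generalized lc and $\Delta$ is effective. For a valuation $w$ of $\C(T)$, set
\[
  a_T(w):=\min\{a(v)\mid v|_{\C(T)}=w\}.
\]
On a model $\mu\colon T'\to T$, the \emph{discriminant} and the \emph{moduli divisor} are
\[
  \Delta_{T'}:=\sum_{E\subset T'}(1-a_T(E))E,
  \qquad
  \mathbf N_{T'}:=\mu^*P-K_{T'}-\Delta_{T'}.
\]
If $\Delta\ge0$, then $\Delta_T\ge0$.

\begin{theorem}\label{thm:cbf}
In this setting, the following statements hold.
\begin{enumerate}
\item $\mathbf N$ is a nef b-divisor. In particular, its traces are pseudo-effective.
\item If $\bM=0$, the pair $(X,\Delta)$ is $\delta$-lc with $\Delta\ge0$, and $-K_X$ is big over $T$, then $a_T(E)\ge\delta'$ for all prime divisors $E$ over $T$. Here $\delta'>0$ depends only on $\dim X$ and $\delta$.
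\end{enumerate}
\end{theorem}

Part (1) is the canonical bundle formula of Kawamata and Ambro \cite{Amb04}, in the form proved by Filipazzi \cite[Theorem~1.4]{Fil20}. Part (2) is \cite[Theorem~1.1]{Bir23}. We also need the following consequence of twisted weak positivity \cite[Theorem~D]{DM19}.

\begin{theorem}\label{thm:wp}
Let $\pi\colon W\to T$ be a contraction of smooth projective varieties, let $(W,\Xi)$ be lc, and let $G\sim_\Q m(K_{W/T}+\Xi)$ be Cartier, where $m$ is a positive integer. If $\pi_*\cO_W(G)\ne0$, then its determinant is pseudo-effective.
\end{theorem}

\subsection{Koll\'ar components and cones}\label{ss:cone}

The local volume is the infimum of $A_X(v)^n\vol(v)$ over the valuations centered at $x$. It is at most $n^n$ \cite[Appendix~A]{LiuX19}. The following statement is due to Xu--Zhuang; we take it from \cite[Proposition~3.2]{Han26}, where it is used to bound minimal log discrepancies.

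\begin{proposition}\label{prop:kollar}
Every klt germ $x\in X$ has a Koll\'ar component $S$ with $\delta(S,\Delta_S)\ge1/2$, where $\Delta_S$ is the different.
\end{proposition}

We recall the associated cones; see \cite{Kol04}, \cite{LX20}, and \cite[Section~3]{Zhu23}. Assume that $X$ is affine, and let $R$ be the graded ring associated with $\ord_S$. The extended Rees algebra gives a flat family $\mathcal X\to\mathbb A^1$ which equals $X\times\mathbb G_m$ over $\mathbb G_m$ and has central fiber $X_0=\Spec R$. The pair $(\mathcal X,X_0)$ is plt, $X_0$ is klt, and the closure of $\{x\}\times\mathbb G_m$ contains the vertex $o\in X_0$. Let $\overline X:=\operatorname{Proj}R[z]$, with $\deg z=1$, and $S_\infty:=(z=0)\cong S$. Then $(\overline X,S_\infty)$ is plt with different $\Delta_S$, and
\begin{equation}\label{eq:cone}
  L:=A_X(S)S_\infty\sim_\Q-(K_{\overline X}+S_\infty)
  \quad\text{is ample,}\qquad
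  L^n=A_X(S)^n\vol(\ord_S)\ge\volhat(x,X).
\end{equation}

\section{Valuations on a Fano fibration}

\subsection{Smooth charts}

\begin{lemma}\label{lem:charts}
For every $r$ there is an integer $b$ with the following property. Let $K\supset\C$ be a field, let $F\subset\mathbb P^r_K$ be geometrically integral of dimension $f\ge1$ and degree at most $r$, and let $\Sigma$ be a hyperplane section of $F$. There are at most $b$ lists $(x_1,\ldots,x_k;y_1,\ldots,y_p)$ of at most $b$ elements of $K(F)$, each a ratio of forms of degree $b$, such that each $\Spec K[x_i^{\pm1},y_j]$ is a smooth open subset of $F\setminus\Sigma$ and the following holds.

Let $O\supset\C$ be a discrete valuation ring with uniformizer $\varpi$, whose fraction field $K'$ contains $K$. For each list there is a set of vectors $u\in\Z^k$, contained in an affine subspace of dimension at most $f$, such that the schemes
\[
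  U=\Spec O\bigl[(x_i/\varpi^{u_i})^{\pm1},\,y_j\bigr],
\]
called the \emph{charts}, have these properties.
\begin{enumerate}
\item Each chart is smooth over $O$. Every $\Z$-valued valuation $v$ of $K'(F)$ dominating $O$, with $v(\varpi)=1$, has a center on some chart. Necessarily $u_i=v(x_i)$.
\item The special fiber $U_0$ has at most $b$ components. If $D\ge0$ is a divisor on $F$ with closure $\overline D$ in $U$, the coefficients of $\overline D|_{U_0}$ have sum at most $b\deg D$.
\item For distinct components $\Gamma,\Gamma'$ of $U_0$, there is a ratio $g$ of forms of degree $b$ over $K'$ with $\ord_\Gamma g\ne\ord_{\Gamma'}g$.
\end{enumerate}
\end{lemma}

\begin{proof}
The pairs $(F,\Sigma)$ are parametrized by a scheme of finite type over $\C$. By Noetherian induction, it is enough to treat the $K$-points of a dense open subset of an integral locally closed subscheme $\mathcal B_0$.

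Apply weak toroidalization \cite[Theorem~1.1]{ADK13} to a compactification of the universal family over $\mathcal B_0$. We obtain a toroidal, hence log smooth, morphism $\phi\colon(\mathcal F,\mathcal D)\to(\mathcal B,\mathcal D')$ of smooth projective varieties with simple normal crossing divisors. Moreover, $\mathcal F\setminus\mathcal D$ is identified with an open subset of the compactified family that avoids the universal hyperplane section.

Cover $\mathcal F$ by finitely many affine open sets $\mathcal U$, each mapping to an affine open set $\mathcal V\subset\mathcal B$. We choose them so that $\mathcal D=(x_1\cdots x_k=0)$ on $\mathcal U$, where $x\colon\mathcal U\to\mathbb A^k$ is smooth with nonempty zero fiber, and so that $\mathcal D'=(\prod z_j=0)$ on $\mathcal V$, where $z$ is also a smooth map. We have $\phi^*z_j=e_j\prod_ix_i^{a_{ji}}$ with units $e_j$. At a point where all $x_i$ vanish, log smoothness shows that the kernel of $(a_{ji})$ has dimension at most $f$. Let the $y_j$ generate $\cO(\mathcal U)$. After shrinking $\mathcal B_0$, the restrictions of the $x_i$ and $y_j$ to the fibers give lists of bounded degree, and $\Spec K[x_i^{\pm1},y_j]$ is the fiber of $\mathcal U\setminus\mathcal D$.

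The given $K$-point extends to $\beta\colon\Spec O\to\mathcal B$. If $\beta$ does not factor through $\mathcal V$, we take no vector $u$. Otherwise we take all $u\in\Z^k_{\ge0}$ with
\[
  \sum_ia_{ji}u_i=c_j:=\ord_\varpi\beta^*z_j\qquad\text{for all }j.
\]
Let $\mathcal U^\sharp\subset\mathcal U_O\times\mathbb G_m^k$ be defined by $x_i=\varpi^{u_i}\bar x_i$, and define $\mathcal V^\sharp$ by $z_j=\varpi^{c_j}\bar z_j$ in the same way. These schemes are smooth over $O$, and their relative cotangent bundles are the pullbacks of $\Omega_{\mathcal F}(\log\mathcal D)$ and $\Omega_{\mathcal B}(\log\mathcal D')$. Hence the morphism $\mathcal U^\sharp\to\mathcal V^\sharp$ given by $\phi$ and $\bar z_j=e_j\prod\bar x_i^{a_{ji}}$ is smooth. Its fiber over the lift of $\beta$ is $U$. A valuation $v$ as in (1) has a center on some $\mathcal U$, and then on the chart with $u_i=v(x_i)$. This proves (1).

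The displayed generators embed $U$ in an affine space of bounded dimension over $O$. By B\'ezout's theorem and flatness of the projective closures, $U_0$ has bounded degree, and $\overline D|_{U_0}$ has degree at most a constant times $\deg D$. This gives (2), after increasing $b$. It also shows that some polynomial of bounded degree vanishes on $\Gamma$ but not on $\Gamma'$. Lifting its coefficients to $O$ gives (3).
\end{proof}

\subsection{An inequality for distances}

Let $\pi\colon X\to T$ be a contraction of normal projective varieties, put $K:=\C(T)$, and assume that the generic fiber $F$ is a $\delta$-lc Fano variety. Fix a very ample divisor $H\sim-bK_F$ and put $\mathsf V:=H^0(F,H)\subset K(F)$. For valuations $v,v'$ with the same restriction to $K$, set
\[
  \dist(v,v'):=\sup_{g,h\in\mathsf V\setminus0}\bigl|v(g/h)-v'(g/h)\bigr|.
\]

\begin{proposition}\label{prop:distance}
Let $(X,\Theta)$ be a klt pair with log discrepancy function $a$, such that $K_X+\Theta\sim_\Q\pi^*P$. Assume that $(F,(1+1/q)\Theta_F)$ is klt for an integer $q\ge1$. Let $T'\to T$ be a resolution, with moduli divisor $\mathbf N_{T'}$. Let $E_1,\ldots,E_p$ be distinct prime divisors on $T'$, let $v_i,v_i'$ be valuations restricting to $\ord_{E_i}$, and put $r_i:=\max\{a(v_i),a(v_i')\}-a_T(E_i)$. Then
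\[
  \sum_i\dist(v_i,v_i')E_i\preceq Cq\Bigl(\mathbf N_{T'}+\sum_ir_iE_i\Bigr),
\]
where $C$ depends only on $\dim F$, $\delta$, and $b$.
\end{proposition}

\begin{proof}
\noindent\textit{Step 1.}
Choose an integer $j>0$, a form $\omega\in(\det\Omega_{K(F)/K})^{\otimes j}$, and $\varphi\in K(F)^*$ such that, on $F$,
\[
  \tfrac1j\dv\omega=-\Theta_F,\qquad H=b\Theta_F+\tfrac1j\dv\varphi.
\]
On a smooth model $W\to T'$ of $X$, let $\Omega_W\sim_\Q K_{W/T'}$ be $1/j$ times the divisor of $\omega$. For a valuation $v$ restricting to $\ord_E$, where $E\subset T'$, put $o(v):=A_{W,-\Omega_W}(v)-1$. The divisor $-\Omega_W$ is the crepant transform of $\Theta$ plus the pullback of a divisor $\Q$-linearly equivalent to $K_{T'}-P$. Thus $o(v)-a(v)$ depends only on $E$, and
\begin{equation}\label{eq:moduli}
  \sum_E\Bigl(\min_{v|_K=\ord_E}o(v)\Bigr)E\sim_\Q\mathbf N_{T'}\succeq0.
\end{equation}
By Theorem~\ref{thm:cbf}(1), the left-hand side is pseudo-effective for any relative pluricanonical form which defines a klt pair, with effective boundary, on a generic fiber.

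Put $v_{E_i}:=v_i$ and $v'_{E_i}:=v_i'$. For every other $E$, let $v_E=v'_E$ minimize $o$. For almost all $E$, this is the order along the reduced irreducible divisor of $W$ over $E$, and $o(v_E)=v_E(\varphi)=0$. Set
\[
  Q:=\sum_E\max\{o(v_E),o(v'_E)\}E\sim_\Q\mathbf N_{T'}+\sum_ir_iE_i.
\]

Replace $T'$ by a higher model on which the finitely many remaining divisors have simple normal crossings, and then by a Kawamata cover with sufficiently divisible ramification along them. Over a divisor with ramification index $e$, replace $v_E,v'_E$ by extensions of $ev_E,ev'_E$. Then $o$ is multiplied by $e$, so $Q$ is replaced by its pullback, while distances are multiplied by at least $e$. It suffices to prove the inequality upstairs. By Abhyankar's lemma, we may therefore assume that each $v_E$ and $v'_E$ is the order along a divisor of multiplicity one over $E$, and that all the numbers $o(v)$ and $v(\varphi)/j$ for these valuations are integers. We choose $W$ so that it contains all these divisors.

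\smallskip
\noindent\textit{Step 2.}
Put $\|g\|_v:=v(g)+v(\varphi)/j$. Let $\mathcal W$ and $\mathcal W'$ be the reflexive sheaves on $T'$ with generic fiber $\mathsf V$ whose stalks at $E$ are $\{\|g\|_{v_E}\ge0\}$ and $\{\|g\|_{v'_E}\ge0\}$. These stalks are finitely generated because the valuations are divisorial. At $E$, the length of $\mathcal W/(\mathcal W\cap\mathcal W')$ is at least $\max_g(\|g\|_{v_E}-\|g\|_{v'_E})$, and symmetrically for $\mathcal W'$. The sum of these two maxima is $\dist(v_E,v'_E)$. Hence
\begin{equation}\label{eq:index}
  \sum_E\dist(v_E,v'_E)E\preceq\det\mathcal W+\det\mathcal W'-2\det(\mathcal W\cap\mathcal W').
\end{equation}

\smallskip
\noindent\textit{Step 3.}
We bound $\det\mathcal W$ from above by Viehweg's fiber product method \cite{Vie83}. Let $g_1,\ldots,g_h$ be a basis of $\mathsf V$; the number $h$ is bounded. On $F^h$, with projections $p_s$, put
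\[
  \psi:=\det(p_s^*g_i)^j\prod_sp_s^*\varphi,\qquad\Theta^{(h)}:=\sum_sp_s^*\Theta_F.
\]
Then $\frac1j\dv\psi=D-b\Theta^{(h)}$ with $0\le D\sim-bK_{F^h}$. The variety $F^h$ is $\delta$-lc Fano, and $(F^h,(1+1/q)\Theta^{(h)})$ is klt. So Theorem~\ref{thm:birkar}(2) gives
\[
  v(D)\le CA_{F^h}(v)\le C(q+1)A_{F^h,\Theta^{(h)}}(v).
\]
After increasing $C$, there is an integer $k$ with $b<k\le Cq$ such that $(F^h,(1-b/k)\Theta^{(h)}+D/k)$ is klt. This pair is defined by the form $\psi^{-1}(\bigotimes_sp_s^*\omega)^{\otimes k}$.

For each $E$, take a component of the $h$-fold product over $E$ of the divisor of $v_E$, dominating every factor. The fiber product of $h$ copies of $W$ is smooth over $T'$ at its generic point. The order of $\psi$ there is at least $j$ times the order of $g_1\wedge\cdots\wedge g_h$ as a section of $\det\mathcal W$. Applying \eqref{eq:moduli} to the new form gives $hQ-\frac1k\det\mathcal W\succeq0$. The same holds for $\mathcal W'$.

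\smallskip
\noindent\textit{Step 4.}
We may assume that all the divisors below have simple normal crossing support on $W$, and that $\mu\colon W_K\to F$ is a morphism. The crepant pullback of $(1+1/q)\Theta_F$ is $-\Omega_W+\frac1q\mu^*\Theta_F$ on $W_K$. Let $\Xi$ be the closure in $W$ of its positive part. Put $m:=bq$ and
\[
  G:=\bigl\lceil m(\Omega_W+\Xi)+\tfrac1j\dv\varphi\bigr\rceil.
\]
On $W_K$, the divisor inside the ceiling is $\mu^*H$ plus an effective exceptional divisor having no component in common with $\Xi$. Therefore $\pi_*\cO_W(G)$ has generic fiber $\mathsf V$, and $G\sim_\Q m(K_{W/T'}+\Xi')$ for a klt pair $(W,\Xi')$. The rounding does not affect the divisors of $v_E$ and $v'_E$, so
\[
  \pi_*\cO_W(G)\subset(\mathcal W\cap\mathcal W')(mQ).
\]
By Theorem~\ref{thm:wp}, $-\det(\mathcal W\cap\mathcal W')\preceq hmQ$. Together with Step~3 and \eqref{eq:index}, this proves the proposition.
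\end{proof}

\section{Proofs of the main results}

\subsection{The inductive statement}

For a projective $\Q$-factorial klt pair $(V,B)$, let $\mathcal D(V,B)$ be the finite set of prime divisors $E$ over $V$ such that either $E$ is exceptional and $A_{V,B}(E)<1$, or $A_{V,B}(E)<1/2$. Set
\[
  \nu(V,B):=\rho(V)+\sum_{E\in\mathcal D(V,B)}\frac1{A_{V,B}(E)}.
\]

\begin{definition}\label{def:datum}
A \emph{$(\delta,t)$-datum} on a projective $\Q$-factorial variety $V$ of dimension $d$ consists of
\begin{itemize}
\item a klt pair $(V,B)$ with $B$ big and $K_V+B\sim_\Q0$, and
\item a generalized $\delta$-lc pair $(V,\Delta+\bM)$ with $\bM$ big and $P:=K_V+\Delta+\bM_V$ pseudo-effective,
\end{itemize}
whose respective log discrepancy functions $A$ and $a$ satisfy
\begin{equation}\label{eq:datum}
  a(v)+\tau_P(v)\le tA(v)\qquad\text{for all }v.
\end{equation}
Here $t\ge1$. We put $\Lambda:=t^d/\max\{1,\vol(\bM)\}$, and $\Lambda:=1$ if $d=0$.
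\end{definition}

\begin{proposition}\label{prop:induction}
There is a constant $C=C(d,\delta)$ such that every $(\delta,t)$-datum of dimension $d$ has the following properties.
\begin{enumerate}
\item $\tau_\bM(v)\le CtA(v)$ for all $v$.
\item $\nu(V,B)\le C\Lambda$.
\item There is a set $\mathcal E$ of at most $C\Lambda$ prime divisors on $V$ such that, for every effective $D\preceq-K_V$, the coefficients of $D$ outside $\mathcal E$ have sum at most $C\Lambda$.
\end{enumerate}
\end{proposition}

In this subsection, $\lesssim$ denotes an inequality up to a positive constant depending only on $d$ and $\delta$. The letters $c$ and $C$ denote positive rational constants of this kind, which may change from line to line.

\begin{lemma}\label{lem:mmp}
Given a $(\delta,t)$-datum on $V$, there are a birational contraction $V\dashrightarrow X$ and a $(\delta,2t)$-datum on $X$ with the same $\bM$, whose divisor $P_X$ is nef. If $P$ is not big, we can arrange that $P_X\sim_\Q\pi^*P_T$ for a Mori fiber space $\pi\colon X\to T$. Properties \textup{(1)--(3)} for $X$ imply those for $V$, with a larger constant.
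\end{lemma}

\begin{proof}
Run a $P$-MMP to a model on which $P$ is semiample. If $P$ is not big, continue with a $K$-MMP over the ample model. These further steps are $P$-trivial and end with a Mori fiber space. On a common resolution, $P=P_X+G$ with $G\ge0$, and the new log discrepancy function is $a(v)+v(G)$. By \eqref{eq:tau}, inequality \eqref{eq:datum} persists.

Since $B$ is big, there is $0\le B_1\sim_\Q B$ whose support contains every contracted divisor. Let $B'$ be the transform on $X$ of $(1-\varepsilon)B+\varepsilon B_1$, with log discrepancy function $A'$. For small $\varepsilon$, Lemma~\ref{lem:perturb} gives $A/2\le A'\le2A$, and $\mathcal D(X,B')$ contains both $\mathcal D(V,B)$ and the contracted divisors. Thus $\nu(V,B)\le3\nu(X,B')$. For (3), add the contracted divisors to $\mathcal E$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:induction}]
We use induction on $d$, the case $d=0$ being trivial.

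\smallskip
\noindent\textit{Step 1. Reduction to a Mori fiber space.}
By Lemma~\ref{lem:mmp}, we may assume that $P$ is nef. Put $J:=\Delta+\bM_V$. On a high model $\mu\colon W\to V$, the negativity lemma shows that $G:=\mu^*J-\bM_W$ is effective, and $A_V(v)=a(v)+v(G)$. In particular, $V$ is $\delta$-lc. The thresholds below are rational because $V$ is a Mori dream space.

Suppose that $K_V+J/2$ is not pseudo-effective. Let $s\in(1/2,1]$ be minimal such that $K_V+sJ$ is pseudo-effective. The generalized pair $(V,s\Delta+s\bM)$ has log discrepancy $a(v)+(1-s)v(G)$, and $(1-s)G+\mu^*(K_V+sJ)\preceq\mu^*P$. By \eqref{eq:tau}, it gives a $(\delta,t)$-datum, and it suffices to treat this datum.

Suppose that $K_V+J/2$ is pseudo-effective. Then $-K_V\preceq J/2\preceq P$, so (1) holds and $\vol(\bM)\le2^d\vol(P)$. Let $s\in(0,1]$ be minimal such that $K_V+sP$ is pseudo-effective. Since $B+(K_V+sP)\sim_\Q sP$, we have
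\begin{equation}\label{eq:restart}
  A_V(v)+\tau_{K_V+sP}(v)\le A(v)+s\tau_P(v)\le(1+st)A(v).
\end{equation}
Thus the zero boundary and the nef part $sP$ give a $(\delta,1+st)$-datum, with
\[
  \Lambda'=(1+st)^d/\max\{1,s^d\vol(P)\}.
\]
If $st\ge1$, then $\Lambda'\le4^d\Lambda$. If $st<1$, then $\Lambda'\le2^d\lesssim\Lambda$, since \eqref{eq:datum} at a general point gives $\vol(P)\le(dt)^d$. Again it suffices to treat the new datum.

In both cases the new adjoint divisor is not big. By Lemma~\ref{lem:mmp}, we may assume that $V=X$ has a Mori fiber space structure $\pi\colon X\to T$ with $P\sim_\Q\pi^*P_T$. Put $K:=\C(T)$, let $F$ be the generic fiber, and put $f:=\dim F$ and $e:=\dim T$. The variety $T$ is $\Q$-factorial and of Fano type. The vertical prime divisors on $X$ correspond bijectively to the prime divisors on $T$.

\smallskip
\noindent\textit{Step 2. The generic fiber.}
Write $K_W+\Delta_W+\bM_W=\mu^*P$ on a high model $W$. By Lemma~\ref{lem:perturb}, choose $0\le D_0\sim_\Q\bM_W$ with $v(D_0)\le a(v)/2$, and put $\Theta:=\Delta+\mu_*D_0$. Then $a/2\le A_{X,\Theta}\le a$ and $K_X+\Theta\sim_\Q\pi^*P_T$. Theorem~\ref{thm:birkar}(2) gives
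\begin{equation}\label{eq:margin}
  v(D)\lesssim A_{F,\Theta_F}(v)\le a(v)\le tA(v)
\end{equation}
for every effective $\Q$-Cartier $D\preceq-K_F$ and every $v$ trivial on $K$. In particular, there is $c\in(0,1)$ such that, for every $0\le D\sim_\Q\bM_W$, the sub-boundary
\begin{equation}\label{eq:test}
  \Delta_W+(1-c)D_0+cD
\end{equation}
is crepant to an effective klt boundary on $F$. The same constant works on general closed fibers.

\smallskip
\noindent\textit{Step 3. A datum on the base.}
Let $(T,\Delta_T+\mathbf N)$ be the generalized pair induced by $(X,\Delta+\bM)$, with log discrepancy function $a_T$. It is generalized $\delta'$-lc, by Theorem~\ref{thm:cbf}(2) applied to $(X,\Theta)$. We claim that
\begin{equation}\label{eq:volume}
  \vol(\bM)\lesssim\vol(\mathbf N),
\end{equation}
where the right-hand side is read as $1$ if $e=0$. The fiber degree $\lambda:=(\bM|_{W_K})^f$ satisfies $0<\lambda\le(-K_F)^f\lesssim1$, so we may assume that $e>0$.

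Assume that $W$ maps to a resolution $T'$ of $T$ to which $\mathbf N$ descends, and that $W$ contains divisors computing $\Delta_{T'}$. Let $H$ be a divisor on $T'$ with $H-\mathbf N_{T'}$ ample, and put $s_i:=\bM_W^{f+i}\cdot H^{e-i}$ on $W$. Let $Z$ be a general complete intersection curve of members of $|kH|$, for $k$ sufficiently divisible, and let $W_Z$ be its preimage. Take a general point $z\in Z$ and a positive rational number $y<k^{e-1}s_1/((f+1)\lambda)$. By Siu's criterion \cite[Theorem~2.2.15]{Laz04}, there is $D\sim_\Q\bM|_{W_Z}$ with $D\ge yW_z$.

The sub-boundary \eqref{eq:test}, formed on $W_Z$, has discriminant at least $\Delta_{T'}|_Z+cyz$. By Theorem~\ref{thm:cbf}(1),
\[
  cy\le\mathbf N_{T'}\cdot Z\le k^{e-1}H^e.
\]
Hence $s_1\lesssim\lambda H^e=s_0$. The sequence $s_i$ is log-concave by the Khovanskii--Teissier inequalities, so $\vol(\bM)=s_e\lesssim s_0\lesssim H^e$. Letting $H$ tend to $\mathbf N_{T'}$ proves \eqref{eq:volume}. In particular, $\mathbf N$ is big.

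Let $A_T$ be the log discrepancy function of the generalized pair induced by $(X,B)$. Given $w$, choose $v$ restricting to $w$ with $A(v)=A_T(w)$. Then \eqref{eq:datum} gives
\[
  a_T(w)+\tau_{P_T}(w)\le tA_T(w).
\]
Mix this generalized pair with a small multiple of a klt log Fano structure on $T$, placing the ample divisor in the nef part, and apply Lemma~\ref{lem:perturb}. We obtain a klt pair $(T,B_T)$ with $B_T$ big, $K_T+B_T\sim_\Q0$, and $A_{T,B_T}/A_T$ uniformly as close to $1$ as we wish. In particular, we can preserve the finitely many inequalities $A_T(E)<1$ and $A_T(E)<1/2$. This gives a $(\delta',2t)$-datum on $T$. By induction it satisfies (1)--(3), with a number $\Lambda_T$ and a set $\mathcal E_T$. By (2) and \eqref{eq:volume},
\begin{equation}\label{eq:Lambda}
  1\lesssim\Lambda_T,\qquad t^f\Lambda_T\lesssim\Lambda.
\end{equation}

\smallskip
\noindent\textit{Step 4. Proof of \textup{(1)}.}
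Let $0\le D\sim_\Q\bM_W$, and let $a'$ be the log discrepancy function of \eqref{eq:test}. Then $a'(v)\le a(v)-cv(D)$. If $v$ is trivial on $K$, then $a'(v)>0$, so $cv(D)\le tA(v)$. Otherwise put $w:=v|_K$. On a high model $T'$, the moduli divisor of \eqref{eq:test} is $\mathbf N_{T'}-\sum_E(a_T(E)-a'_T(E))E$. It is pseudo-effective and $a_T\ge a'_T$, so $a_T(w)-a'_T(w)\le\tau_{\mathbf N}(w)$. Therefore
\[
  cv(D)\le a(v)-a'_T(w)\le a(v)+\tau_{\mathbf N}(w)\lesssim tA(v)+tA_T(w)\le2tA(v).
\]
Since $\bM$ is big, taking the supremum over $D$ proves (1).

\smallskip
\noindent\textit{Step 5. Special divisors, and proof of \textup{(3)}.}
Extract all exceptional members of $\mathcal D:=\mathcal D(X,B)$, apply Theorem~\ref{thm:birkar}(3), and push forward. We obtain an lc pair $(X,B^+)$ with $l(K_X+B^+)\sim0$, whose log discrepancy function satisfies $A^+(E)\le1$ for all $E\in\mathcal D$. Let $A_T^+$ be the induced function on the base.

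Call a prime divisor $E'$ over $T$ \emph{special} if one of the following holds:
\begin{itemize}
\item $E'$ is exceptional over $T$ and $A_T(E')<1$;
\item $E'\subset T$, and $A_T(E')\le1/2$ or $A_T^+(E')=0$ or $E'\in\mathcal E_T$.
\end{itemize}
The discriminants of $B$ and $B^+$ on $T$ are effective and $\preceq-K_T$. Thus (2) and (3) on $T$ give
\begin{equation}\label{eq:special}
  \sum_{E'\text{ special}}\frac1{A_T(E')}\lesssim\Lambda_T.
\end{equation}
If $E'\subset T$ is not special, then every divisor $E$ over $E'$ with $A(E)\le1$ has multiplicity one over $E'$, because $A_T(E')>1/2$.

Let $\mathcal E$ consist of the prime divisors on $X$ lying over special divisors. Let $0\le D\preceq-K_X$. Since $-K_X$ is big, there is $D'\sim_\Q-K_X$ with $D'\ge D/2$. Its horizontal coefficients have bounded sum, because $F$ is bounded. By \eqref{eq:margin}, the boundary $(1-c/t)B+(c/t)D'$ is klt on $F$ for a suitable $c$. Its discriminant is effective and $\preceq-K_T$. At a nonspecial divisor, the discriminant has coefficient at least $c/(2t)$ times the corresponding coefficient of $D$. So the vertical coefficients of $D$ outside $\mathcal E$ have sum $\lesssim t\Lambda_T\lesssim\Lambda$. This proves (3).

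\smallskip
\noindent\textit{Step 6. The contribution of one chart.}
Embed $F$ by a bounded multiple of $-lK_F$, so that $\Sigma:=\operatorname{Supp}B_F^+$ is the support of a hyperplane section. Apply Lemma~\ref{lem:charts}, and define $\dist$ using $\cO_F(b)$.

Let $E'$ be a prime divisor over $T$, put $w:=\ord_{E'}$, and let $m\ge1$. Let $O$ be obtained from the valuation ring of $w$ by adjoining an $m$-th root $\varpi$ of a uniformizer. If $\ord_E|_K=mw$, then $\ord_E$ extends to a $\Z$-valued valuation $v$ over $O$ with $v(\varpi)=1$. We keep the notation $A$ and $A^+$ for the crepant pullbacks; their values at a valuation equal their values at its restriction to $K(F)$.

Suppose that $v$ has center in a component $\Gamma$ of the special fiber of a chart $U$. The generic fiber of $U$ avoids $B_F^+$, and $U_0$ is smooth. Hence
\[
  A^+(v)=A^+(\Gamma)+A_U(v)-1,\qquad
  A(v)=A(\Gamma)+A_U(v)-1-v(\overline{B_F}).
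\]
If $A^+(v)\le1$, then $A_U(v)\le2$. As $U$ is regular, there are two possibilities:
\begin{enumerate}
\item[(i)] $v=\ord_\Gamma$;
\item[(ii)] $v$ is given by the blow-up of a prime divisor $Z$ of $\Gamma$. In this case $A^+(\Gamma)=0$, and $Z$ has coefficient at least $A(\Gamma)+1-A(v)$ in $\overline{B_F}|_{U_0}$.
\end{enumerate}
By Lemma~\ref{lem:charts}(2), a given $\Gamma$ carries at most $C/A(\Gamma)$ valuations of type (ii) with $A(v)<1$, and at most $C$ with $A(v)\le1/2$. Let $\theta(U)$ be the infimum of $A$ on the $\Z$-valued divisorial valuations centered on $U$ with $v(\varpi)=1$. We conclude that
\begin{equation}\label{eq:one-chart}
  \sum\frac1{A(E)}\lesssim\frac1{\theta(U)},
\end{equation}
where the sum is over the members of $\mathcal D$ having such an extension centered on $U$. The sum is empty unless $\theta(U)<1$.

\smallskip
\noindent\textit{Step 7. Divisors over a special divisor.}
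Let $v,v'$ restrict to $mw$, with $A(v),A(v')\le s$. Then $mA_T(w)\le s$. Apply Proposition~\ref{prop:distance} to $(X,\Theta)$ and to $v/m,v'/m$, on a high model $T'$. By \eqref{eq:margin}, we can take $q$ bounded. The moduli divisor of $\Theta$ is at most $\mathbf N_{T'}$, since $A_{X,\Theta}\le a$. Using (1) on $T$, we get
\begin{equation}\label{eq:radius}
  \dist(v,v')\lesssim\max\{a(v),a(v')\}+m\tau_{\mathbf N}(w)\lesssim ts.
\end{equation}
For a fixed list, the vectors $u$ of the charts with $\theta(U)<s$ therefore form a set of diameter $\lesssim ts$ in an affine space of dimension at most $f$. So for fixed $m$ there are at most $C(1+ts)^f$ such charts, and there are none unless $m<s/A_T(w)$. Moreover, $A_T(w)\ge a_T(w)/t\ge\delta'/t$. Sum \eqref{eq:one-chart} over $m$ and over the dyadic ranges $s/2\le\theta(U)<s$, where $s=2^{-i}\in(A_T(w),1]$. This gives
\[
  \sum_{\substack{E\in\mathcal D\\E\text{ over }E'}}\frac1{A(E)}
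  \lesssim\sum_s\frac s{A_T(E')}\cdot(ts)^f\cdot\frac1s
  \lesssim\frac{t^f}{A_T(E')}.
\]
By \eqref{eq:special}, the members of $\mathcal D$ over special divisors contribute $\lesssim t^f\Lambda_T$ to $\nu(X,B)$.

\smallskip
\noindent\textit{Step 8. The remaining vertical divisors.}
Every other vertical member of $\mathcal D$ lies over a nonspecial divisor $E'\subset T$. It is exceptional over $X$ and contributes at most $2$. Let $n(E')$ be the number of these divisors over $E'$, and suppose that $n(E')\ge1$. Together with the divisor on $X$ over $E'$, they form a set of $n(E')+1$ valuations with $m=1$, $A\le1$, and $A^+\le1$. Let $z(E')$ be its diameter for $\dist$. By \eqref{eq:radius}, $z(E')\lesssim t$.

Since $A_T^+(E')>0$, each of these valuations is of type (i) on every chart on which it has a center. Two of them either differ on a member of one of the lists, or are distinct components of the same chart. By Lemma~\ref{lem:charts}(3), $z(E')\ge1$. Counting charts gives
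\[
  n(E')\lesssim(1+z(E'))^f\lesssim t^{f-1}z(E').
\]
Now apply Proposition~\ref{prop:distance} to $(X,B)$ and to pairs of valuations realizing all these diameters. By \eqref{eq:margin}, we can take $q\lesssim t$. The numbers $r_i$ are at most $1-A_T(E')$, which are the coefficients of the discriminant of $B$. Pushing forward to $T$, we obtain
\[
  \sum z(E')E'\preceq Ct(-K_T).
\]
By (3) on $T$, $\sum z(E')\lesssim t\Lambda_T$. Hence $\sum n(E')\lesssim t^f\Lambda_T$.

\smallskip
\noindent\textit{Step 9. Horizontal divisors.}
The members of $\mathcal D$ that are divisors on $F$ have coefficient greater than $1/2$ in $B_F$. Their number is bounded, and each has $A\ge\delta/t$. They contribute $\lesssim t$. If $f=1$, there are no other horizontal members.

Assume that $f\ge2$, and take $O:=K[\varpi]_{(\varpi)}$. Define $A$ and $A^+$ on $F_O$ by adding the special fiber to the pullbacks of $B_F$ and $B_F^+$. A horizontal $E\in\mathcal D$ gives the valuation $v(\sum g_i\varpi^i):=\min_i(\ord_Eg_i+i)$, with the same values of $A$ and $A^+$. The proof of \eqref{eq:one-chart} applies without change.

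By \eqref{eq:margin}, the pair $(F,B_F+(c/t)D)$ is lc for every $D\in|\cO_F(b)|$, for a suitable $c$. So is its pullback to $F_O$ with the special fiber added. It follows that $|u|\lesssim t\,\theta(U)$ for every chart. The charts with $u\ne0$ therefore contribute at most a constant times
\[
  \sum_{0<|u|\le Ct}\frac t{|u|}\lesssim t^f,
\]
since $u$ lies in boundedly many affine spaces of dimension at most $f$. If $v$ is centered on a chart with $u=0$, then $E$ has center in the smooth locus of $F\setminus\Sigma$. Thus $A_F(E)=A^+(E)\le1$, and $E$ is a divisor on $F$, which has already been counted.

Finally, $\rho(X)=\rho(T)+1\lesssim\Lambda_T$. Steps~7--9 and \eqref{eq:Lambda} prove (2).
\end{proof}

\subsection{The global inequality}

\begin{corollary}\label{cor:projective}
Let $(V,B)$ be a projective $\Q$-factorial klt pair of dimension $d$, with $B$ big and $K_V+B\sim_\Q0$. Let $L$ be a nef and big divisor with $\tau_L\le A_{V,B}$. Then $\nu(V,B)\cdot L^d$ is bounded by a constant depending only on $d$.
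\end{corollary}

\begin{proof}
Extract all exceptional divisors with $A_{V,B}<1$. This divides $\nu$ by at most $2$, so we may assume that $V$ is canonical. Let $s>0$ be minimal such that $K_V+sL$ is pseudo-effective. As in \eqref{eq:restart}, the zero boundary and the nef part $sL$ give a $(1,1+s)$-datum. Since $L^d\le d^d$,
\[
  \Lambda=\frac{(1+s)^d}{\max\{1,s^dL^d\}}\le\frac{(2d)^d}{L^d}.
\]
Now apply Proposition~\ref{prop:induction}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Put $L:=-(K_X+\Delta)$. There are finitely many exceptional divisors with $A_{X,\Delta}\le1$. By Lemma~\ref{lem:perturb}, there is $0\le D\sim_\Q L$ containing their centers with $v(D)\le A_{X,\Delta}(v)/2$ for all $v$: mix a divisor given by that lemma with a small multiple of one through the centers. Apply Corollary~\ref{cor:projective} on a small $\Q$-factorialization of $X$, with boundary $\Delta+D$ and nef divisor $\frac12\alpha(X,\Delta)L$. For the last assertion, K-semistability implies $\alpha(X,\Delta)\ge1/(d+1)$.
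\end{proof}

\subsection{The local inequality}

The projective cone in \eqref{eq:cone} has $\tau_L(\ord_{S_\infty})=A_X(S)$, which may be arbitrarily large, while $S_\infty$ has log discrepancy at most one for every effective boundary. We will therefore replace $S_\infty$ by another divisor at infinity, found by the following lemma. For a nonconstant rational function $g$, let $\mathbf P_g$ be the nef b-divisor obtained by pulling back the point $\infty\in\mathbb P^1$.

\begin{lemma}\label{lem:pole}
Let $V$ be a projective $\Q$-factorial $\delta$-lc variety of dimension $d$, and let $g$ be a nonconstant rational function. Suppose that $(V,B+\bM+\lambda\mathbf P_g)$ is a generalized lc pair with $\Q$-linearly trivial adjoint divisor, where $\bM$ is nef and $\lambda>0$. Then $g$ has a pole of order at most $C(d,\delta)/\lambda$ along some prime divisor on $V$.
\end{lemma}

\begin{proof}
We use induction on $d$. Since $K_V$ is not pseudo-effective, a $K_V$-MMP ends with a Mori fiber space $X\to T$. The hypotheses hold on $X$, and it suffices to find the divisor there. If $g$ is nonconstant on the generic fiber $F$, then its polar divisor on $F$ is $\preceq-K_F/\lambda$, and Theorem~\ref{thm:birkar}(1) gives the bound.

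Otherwise $g\in\C(T)$. Apply Theorem~\ref{thm:cbf}(1), with nef part $\bM$, over a model of $T$ on which $g$ is a morphism. This gives a generalized lc pair $(T,B_T+\mathbf N+\lambda\mathbf P_g)$ with $\Q$-linearly trivial adjoint divisor. Next apply Theorem~\ref{thm:cbf}(2) to a general boundary on $X$ that is $\Q$-linearly equivalent to $-K_X$ over $T$. It shows that $T$ is $\delta'$-lc and that the fibers over codimension one points have multiplicity at most $1/\delta'$. By induction, $g$ has a pole of order at most $C/\lambda$ on $T$. The divisor on $X$ over it has the required property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $S$ as in Proposition~\ref{prop:kollar}, and use the notation of Section~\ref{ss:cone}. Constants now depend only on $n$. For $\varepsilon\ge0$, put
\[
  A_\varepsilon(v):=A_{\overline X,S_\infty}(v)+\varepsilon v(L).
\]
This is the log discrepancy function of $(\overline X,S_\infty-\varepsilon L)$, which is sub-klt for $\varepsilon>0$.

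\smallskip
\noindent\textit{Step 1.}
We have $\alpha(S,\Delta_S)\ge1/(2n)$. Suppose that $0\le D\sim_\Q L$ does not contain $S_\infty$. By inversion of adjunction, $(\overline X,S_\infty+\frac1{4n}D)$ is plt near $S_\infty$. Its non-klt locus is connected by the Koll\'ar--Shokurov theorem, so it is plt everywhere. Thus
\begin{equation}\label{eq:alpha-cone}
  v(D)\le4nA_0(v).
\end{equation}
Every effective divisor $\Q$-linearly equivalent to $L$ is a convex combination of $L$ and such a divisor $D$. Hence
\begin{equation}\label{eq:tau-cone}
  \tau_L(v)\le4nA_0(v)+v(L).
\end{equation}

\smallskip
\noindent\textit{Step 2.}
We find a $\mathbb G_m$-invariant prime divisor $E$ over $\overline X$ such that
\begin{equation}\label{eq:good}
  A_0(E)<\tfrac12,\qquad0<\ord_EL\le C,\qquad8nA_0(E)\le\ord_EL.
\end{equation}
By Theorem~\ref{thm:birkar}(3), there is $0\le G\sim_\Q L$, not containing $S_\infty$, such that $lG$ is integral for some $l=l(n)$. Write $rl(G-L)=\dv h$ for some integer $r>0$. Let $X'$ be the normalization of $\overline X$ in the field obtained by adjoining $g=h^{1/r}$. This cover is \'etale in codimension one over $X_0$.

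Put $\delta:=1/(8nl)$. Choose a rational $\varepsilon>0$ so small that every component of the preimage of $S_\infty$ has $A_\varepsilon<\delta$. The crepant pullback of $S_\infty-\varepsilon L$ to $X'$ is then effective. Let $V'\to X'$ be a $\Q$-factorial model extracting exactly the exceptional divisors with $A_\varepsilon<\delta$. The variety $V'$ is $\delta$-lc.

On a high model, $lL=\mathbf P_g+Z$ with $0\le Z\le lG$. With $\lambda:=1/(4nl)$, we have
\[
  -(K_{\overline X}+S_\infty-\varepsilon L)\sim_\Q(1+\varepsilon)L
  =\lambda Z+\bigl(1+\varepsilon-\tfrac1{4n}\bigr)L+\lambda\mathbf P_g.
\]
Put $\lambda Z$ in the boundary and the other two terms in the nef part. The resulting generalized pair on $V'$ is generalized lc, by \eqref{eq:alpha-cone} applied to $G$. Lemma~\ref{lem:pole} gives a prime divisor $E'\subset V'$ with
\[
  1\le-\ord_{E'}g=l(\ord_{E'}L-\ord_{E'}G)\le C.
\]
In particular, $E'$ lies over $S_\infty$, so $A_\varepsilon(E')<\delta$ and $\ord_{E'}G\le4n\delta$. Thus $1/l\le\ord_{E'}L\le C$ and $8nA_0(E')\le1/l$. The restriction of $\ord_{E'}$ is a positive integer multiple of $\ord_E$ for a divisor $E$ satisfying \eqref{eq:good}. It is invariant because only finitely many divisors have $A_\varepsilon<1$.

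\smallskip
\noindent\textit{Step 3.}
If $\sigma\in R$ is homogeneous of degree $k>0$, then $\dv\sigma=\frac k{A_X(S)}(D-L)$ with $D$ as in \eqref{eq:alpha-cone}. By \eqref{eq:good},
\begin{equation}\label{eq:degree}
  \ord_E\sigma\le-\frac k{2A_X(S)}\ord_EL.
\end{equation}
Since $E$ is invariant, the same inequality holds for any $\sigma\in R$ whose highest homogeneous part has degree $k$.

Let $V_0\to\overline X$ be a $\Q$-factorial model of Fano type extracting only $E$, or a small $\Q$-factorialization if $E=S_\infty$. In the latter case put $V_1:=V_0$. If $E\ne S_\infty$, then \eqref{eq:degree} shows that the strict transform of $S_\infty$ has Iitaka dimension zero. An MMP for this divisor contracts it and no other divisor; let $V_1$ be the result. In both cases, the prime divisors on $V_1$ are $E$ and those of $X_0$. For $L_1:=(\ord_EL)E$ and sufficiently divisible $m$, \eqref{eq:degree} gives
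\begin{equation}\label{eq:sandwich}
  H^0(\overline X,mL)\subset H^0(V_1,mL_1)\subset H^0(\overline X,2mL).
\end{equation}
Since $V_1$ is a Mori dream space, it has a small $\Q$-factorial modification $V$ on which the movable part $L_2$ of $L_1$ is semiample. By \eqref{eq:sandwich}, $L_2^n\ge L^n$. Since $|mL_2|$ is free, $\tau_{L_2}(v)$ is the supremum of $v(\sigma/\sigma')/m$ over $m$ and nonzero $\sigma,\sigma'\in H^0(V_1,mL_1)$. Thus $\tau_{L_2}\le2\tau_L$.

Fix a rational $\kappa>0$, depending only on $n$, such that $\kappa\ord_EL\le1/2$. Then $A_\kappa(E)<1$. By Lemma~\ref{lem:perturb}, choose $0\le D\sim_\Q(1+\kappa)L$ on $\overline X$ with $v(D)\le A_\kappa(v)/2$, containing the centers of all exceptional divisors over $X_0$ with $A_{X_0}\le1$. The crepant transform $B$ on $V$ of $S_\infty-\kappa L+D$ is effective and big, $(V,B)$ is klt, and $K_V+B\sim_\Q0$. By \eqref{eq:tau-cone}, $\tau_{L_2}\le CA_{V,B}$. Corollary~\ref{cor:projective} and \eqref{eq:cone} now give
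\begin{equation}\label{eq:cone-bound}
  N_0:=\rk\Cl(X_0)+\sum_{\substack{\Gamma\text{ exceptional}\\A_{X_0}(\Gamma)\le1}}\frac1{A_{X_0}(\Gamma)}
  \le\nu(V,B)\le\frac C{\volhat(x,X)}.
\end{equation}

\smallskip
\noindent\textit{Step 4.}
It remains to compare $N(x,X)$ with $N_0$. Let $E_1,\ldots,E_k$ be the divisors in the definition of $N(x,X)$. Let $\mathcal Y\to\mathcal X$ be a $\Q$-factorial model extracting exactly the divisors $\mathcal E_i$ corresponding to $E_i\times\mathbb G_m$. Its central fiber $Y_0$ is the strict transform of $X_0$, and
\[
  \Bigl(\mathcal Y,\ Y_0+\sum_i(1-A_X(E_i))\mathcal E_i\Bigr)
\]
is crepant to $(\mathcal X,X_0)$, hence plt. So $Y_0$ is normal. By adjunction, every exceptional divisor of $Y_0\to X_0$ has log discrepancy at most one. Thus $\rk\Cl(Y_0)\le N_0$.

Choose divisors $D_j$ on $X$ forming a basis of $\Cl(\cO_{X,x})_\Q$, and let $\mathcal D_j$ be the closures in $\mathcal Y$ of the strict transforms of $D_j\times\mathbb G_m$. We claim that the restrictions of the $\mathcal D_j$ and the $\mathcal E_i$ are linearly independent in $\Cl(Y_0)_\Q$.

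Suppose that a combination $\mathcal G$ restricts to zero. Then $\mathcal G$ is trivial on all curves over the vertex $o$. As $\mathcal Y$ is of Fano type over $\mathcal X$, a $\mathcal G$-MMP over $\mathcal X$ ends with a semiample model, and each step is an isomorphism over a neighborhood of $o$. Thus $\mathcal G$ is relatively semiample near $o$. Its ample model is finite and birational over $\mathcal X$ near $o$, so $\mathcal G\sim_\Q0$ over a neighborhood of $o$. This neighborhood contains $(x,s)$ for general $s\in\mathbb G_m$. Pushing forward shows that the coefficients of the $\mathcal D_j$ vanish. The negativity lemma then shows that those of the $\mathcal E_i$ vanish. This proves the claim, and hence
\[
  \rk\Cl(\cO_{X,x})+k\le N_0.
\]

Finally, each $\mathcal E_i$ meets $Y_0$. Since $Y_0$ is normal and Cartier, $\mathcal Y$ is smooth at the generic point of every component $\Gamma$ of $\mathcal E_i\cap Y_0$. Adjunction gives $A_{X_0}(\Gamma)\le A_X(E_i)$. Two divisors $\mathcal E_i$ with $A_X(E_i)<1/2$ cannot share such a component, because $X_0$ is klt. Therefore the sum of $1/A_X(E_i)$ over these divisors is at most $N_0$, while each other $E_i$ contributes at most $2$. So $N(x,X)\le3N_0$, and \eqref{eq:cone-bound} completes the proof.
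\end{proof}

\section{Applications and questions}

\subsection{Torsion and Sasaki--Einstein manifolds}

\begin{proof}[Proof of Corollary~\ref{cor:torsion}]
A finite subgroup $G\subset\Cl(\cO_{X,x})$ defines a quasi-\'etale Galois cover $(y\in Y)\to(x\in X)$ of degree $|G|$, with $y$ the only point over $x$. The germ $y\in Y$ is klt, and $\volhat(y,Y)=|G|\volhat(x,X)$ by \cite[Theorem~1.3]{XZ21}. Pullback is injective on class groups tensored with $\Q$. Apply Theorem~\ref{thm:main} and the bound $\volhat(y,Y)\le n^n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sasaki}]
The fundamental group is finite by Myers' theorem. Passing to the universal cover multiplies the volume by $|\pi_1(M)|$ and does not decrease $b_2$, so we may assume that $M$ is simply connected. The cone over $M$, with its vertex $o$, is an affine klt variety $X$. Its Reeb valuation minimizes the normalized volume, and
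\[
  \volhat(o,X)=n^n\frac{\operatorname{Vol}(M)}{\operatorname{Vol}(S^{2n-1})};
\]
see \cite{LX18}. Let $S$ be the quotient of $X\setminus\{o\}$ by the $\mathbb G_m$-action of a rational Reeb vector. It is of Fano type and has quotient singularities, so $b_2(S)=\rk\Cl(S)$. The Gysin sequence gives $b_2(M)=b_2(S)-1$. Also $\Cl(\cO_{X,o})=\Cl(X)$ has rank $\rk\Cl(S)-1$. The result follows from Theorem~\ref{thm:main}.
\end{proof}

\subsection{Optimality of the exponent}

\begin{example}\label{ex:sharp}
For $k\ge2$, let $X_k:=(xy=z^k+w^k)\subset\mathbb A^4$. Its class group at the origin has rank $k-1$. By \cite{CS19}, $X_k$ has a Ricci-flat K\"ahler cone metric whose Reeb vector is proportional to $(k/2,k/2,1,1)$. These weights give log discrepancy $2$ and volume $4/k$, so
\[
  \bigl(1+\rk\Cl(\cO_{X_k,0})\bigr)\cdot\volhat(0,X_k)=32.
\]
The Calabi--Yau cone $X_k\times\mathbb A^{n-3}$ has the same class group and local volume $32n^n/(27k)$. Hence, for $n\ge3$, the bound $C_n/\volhat$ for the rank cannot be replaced by $o(1/\volhat)$. The links of the $X_k$ show the same for Corollary~\ref{cor:sasaki} in dimension five. For surfaces, the $A_{k-1}$ singularity has $k-1$ crepant divisors and local volume $4/k$.

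For even $k$, the quotient $S_k\subset\mathbb P(k/2,k/2,1,1)$ of $X_k$ is a K\"ahler--Einstein del Pezzo surface with $\rho(S_k)=k$ and $K_{S_k}^2=16/k$. The products $S_k\times\mathbb P^{d-2}$ show that the exponent of the volume in Theorem~\ref{thm:global} is optimal for every $d\ge2$.
\end{example}

\subsection{Questions}

Example~\ref{ex:sharp} suggests a value for the best constant.

\begin{question}
Does every klt germ of dimension $n\ge3$ satisfy
\[
  \bigl(1+\rk\Cl(\cO_{X,x})\bigr)\cdot\volhat(x,X)\le\frac{32}{27}n^n\,?
\]
\end{question}

Theorem~\ref{thm:global} allows an arbitrary rational boundary. In the local case, Step~2 of the proof of Theorem~\ref{thm:main} uses the absence of a boundary to make $lG$ integral.

\begin{question}
Does Theorem~\ref{thm:main} hold for klt germs $x\in(X,\Delta)$, with log discrepancies taken with respect to the pair and a constant independent of the coefficients of $\Delta$?
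\end{question}

A related weighted sum, over the divisors centered at $x$ with log discrepancy less than $\mld_x+1$, appears in \cite[Question~5.5]{Han26}. For zero boundary, Theorem~\ref{thm:main} bounds the part of that sum with log discrepancy at most one. We do not treat the remaining terms.

\end{document}
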